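\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Stable absolutely continuous spectrum]{Stable absolutely continuous spectrum
and almost periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kotani-Last conjecture asserted that an ergodic potential with some absolutely continuous
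spectrum is almost periodic. The Schr\"odinger conjecture asserted that the solutions are bounded at
almost all of these energies. Avila disproved both. We show that both are true for absolutely
continuous spectrum that survives the addition of a weak periodic array of impurities, and that the
solutions are then Bloch waves. The classical quasi-periodic examples have this stability property.

We also show that unless the potential comes from an inverse limit of nilsystems, such an array, of any
fixed strength and of typical large period, removes nearly all of the absolutely continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\subsection{Introduction}
Which bounded potentials $V$ allow the operator
\[
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)
\]
to have absolutely continuous spectrum? Kotani \cite{Kot} showed that an ergodic potential with this
property is deterministic. Remling \cite{Rem}, building on work of Breimesser and Pearson, removed
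ergodicity and made the determinism uniform. By his Oracle Theorem, finitely many past values of $V$
eventually predict the next one, to any given accuracy.

For a long time much more was expected. According to the \textit{Kotani-Last conjecture}, an ergodic
potential with absolutely continuous spectrum should be almost periodic. According to the
\textit{Schr\"odinger conjecture}, all solutions of $Hu=Eu$ should be bounded for almost every $E$ in
the essential support $\Sigma_{ac}$ of that spectrum. Sodin and Yuditskii \cite{SY} proved almost
periodicity for operators that are reflectionless on their whole spectrum, if this is a homogeneous set.
Avila \cite{Av} then disproved both conjectures, and one of his examples is weakly mixing. Volberg and
Yuditskii \cite{VY} and Damanik and Yuditskii \cite{DY} found counterexamples to the first conjecture by
inverse spectral theory. Avila asked whether some natural condition on the dynamics rules out
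absolutely continuous spectrum.

These counterexamples are carefully tuned, while the quasi-periodic examples of Dinaburg and Sinai
\cite{DS} and Eliasson \cite{El} come from a robust perturbation theory. We will show that this
difference is essential. A simple stability test is passed by the classical examples and failed by
\textit{every} ergodic counterexample to either conjecture. In contrast to \cite{SY}, nothing is assumed
about the geometry of the spectrum, and the test need only be passed on some set of positive measure.

\subsection{Notation}
For a bounded potential $V$, $\Sigma_{ac}(V)$ refers to the operator on the right half line. Sets of
energies are identified if they differ by a Lebesgue null set. We write $S$ for the shift and $\omega(V)$
for the set of limit points of $S^nV$ as $n\to\infty$, in the product topology. An \textit{ergodic
potential} is an $S$-ergodic probability measure $\mu$ on some $[-C,C]^{\Z}$. In this case,
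$\Sigma_{ac}$ denotes the almost sure value of $\Sigma_{ac}(V)$.

\textit{Almost periodic} is always meant in the sense of Bohr: the shifts form a precompact subset of
$\ell_\infty(\Z)$. Lebesgue measure on the unit circle is normalized. In ordered products, factors with
larger index stand to the left.

\subsection{The Kotani-Last conjecture for stable spectrum}
The test consists of placing an impurity of strength $\lambda$ at every $p$th site. Let
\[
\Sigma_{p,\lambda}(V)=\bigcap_{r=1}^p\Sigma_{ac}\left(V+\lambda\chi_{r+p\Z}\right)
\]
be the absolutely continuous spectrum that is present for every position of this array. For an ergodic
potential, this set has an almost sure value $\Sigma_{p,\lambda}$. If $S^p$ is ergodic, then the $p$ sets
being intersected agree almost surely.

\begin{Definition}
\label{Dst}
A Borel set $K\subset\Sigma_{ac}$ is \textit{stable} if there is a set $\cP\subset\N$ of positive upper
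density such that
\begin{equation}
\label{stab}
\liminf_{\lambda\to 0}\ (\log|\lambda|)^2\limsup_{p\to\infty,\ p\in\cP}
\left|K\setminus\Sigma_{p,\lambda}\right|=0 .
\end{equation}
\end{Definition}

For $V=0$, the array opens gaps of total length $O(|\lambda|)$. So \eqref{stab} tolerates a much larger
loss than perturbation theory suggests, and it concerns only a fraction of the periods. Our main result
is the following.

\begin{Theorem}
\label{TKL}
Suppose that an ergodic potential has a stable set $K$ of positive measure. Then almost every $V$ is
almost periodic.

Moreover, for almost every $E\in K$, there are $\rho\in\R$ and a measurable function $u$ with the
following properties for almost every $V$: the sequence $u(S^nV)$ is almost periodic, and
$e^{in\rho}u(S^nV)$ and its complex conjugate span the solutions at energy $E$. In particular, all
solutions are bounded.
\end{Theorem}

There is a converse in the analytic category. Call $\theta\in\R^d$ Diophantine if
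$\operatorname{dist}(l\cdot\theta,\Z)\ge c|l|^{-b}$ for some $b,c>0$ and all $l\in\Z^d\setminus\{0\}$.

\begin{Theorem}
\label{Tconv}
Let $V(n)=v(x+n\theta)$, with $v$ real analytic on $\T^d=\R^d/\Z^d$ and $\theta$ Diophantine. Let
$\mathcal B$ be the set of energies at which the solutions are spanned, for all $x$, by
$e^{in\rho}u(x+n\theta)$ and its complex conjugate, for some $\rho\in\R$ and some real analytic
$u:\T^d\to\C$. Then $\mathcal B$ is a countable union of stable sets.
\end{Theorem}

The set $\mathcal B$ is almost all of $\Sigma_{ac}$ if $v$ is small \cite{El,HA}, and for arbitrary $v$ if
$d=1$ \cite{AFK,AK}. In these cases, stable sets exhaust the absolutely continuous spectrum.

\subsection{The basic result}
Theorem \ref{TKL} rests on a statement that involves no small parameter and no rate. Recall that a
\textit{nilsystem} is a translation on a compact quotient $G/\Gamma$ of a nilpotent Lie group by a
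discrete subgroup, with Haar measure.

\begin{Theorem}
\label{Tnil}
For every ergodic potential $\mu$ and every $\lambda\ne0$, there is a Borel set
$\Sigma'\subset\Sigma_{ac}$ with
\[
\lim_{P\to\infty}\frac1P\sum_{p=1}^P\left|\Sigma_{p,\lambda}\setminus\Sigma'\right|=0
\]
and the following properties:\\
(a) If $E\in\Sigma'$, then almost surely all solutions at energy $E$ are bounded.\\
(b) If $|\Sigma'|>0$, then $(\mu,S)$ is a factor of an inverse limit of ergodic nilsystems.
\end{Theorem}

The idea is as follows. Look at energies $E+\tau/p$, with $p$ large. On this scale, the stretch between
two impurities just rotates the solutions. The perturbed operator becomes a new one-dimensional model,
with spectral parameter $\tau$. Its coefficients are the numbers $\psi(jp)^2$, where $\psi$ is an
unperturbed solution at energy $E$.

If absolutely continuous spectrum survives, then the new model has an oracle. Thus $\psi^2$ can be
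predicted along arithmetic progressions, and one oracle works for a positive proportion of all
differences $p$. By the structure theory of Host and Kra \cite{HK}, only nilsystems are predictable in
this sense. To obtain Theorem \ref{TKL}, we then show that a non-abelian component causes too much
reflection to be compatible with \eqref{stab}.

\subsection{Consequences and limitations}
Theorem \ref{Tnil} answers a stable version of Avila's question.

\begin{Corollary}
\label{Cwm}
Suppose that $(\mu,S)$ has positive entropy, or is weakly mixing and not a single point. Then, for every
$\lambda\neq0$, we have $|\Sigma_{p,\lambda}|\to0$ along a set of periods of density one.
\end{Corollary}
\begin{proof}
Inverse limits of nilsystems are distal. Their factors therefore have zero entropy, and the non-trivial
ones are not weakly mixing. So $|\Sigma'|=0$.
\end{proof}

Definition \ref{Dst} also makes sense for an individual potential, which is the setting of \cite{Rem}.

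\begin{Corollary}
\label{Chalf}
Let $V$ be any bounded half line potential with a stable set of positive measure. Then every
$S$-invariant probability measure on $\omega(V)$ is carried by almost periodic potentials. In particular,
every minimal subset of $\omega(V)$ is the hull of an almost periodic potential.
\end{Corollary}
\begin{proof}
Let $W\in\omega(V)$. Each $W+\lambda\chi_{r+p\Z}$ belongs to $\omega(V+\lambda\chi_{r'+p\Z})$ for some
$r'$. The Last-Simon Theorem \cite{LS}, \cite[Corollary 1.6]{Rem} says that $\Sigma_{ac}$ can only grow
when we pass to a limit point. Hence $\Sigma_{ac}(W)\supset\Sigma_{ac}(V)$ and
$\Sigma_{p,\lambda}(W)\supset\Sigma_{p,\lambda}(V)$. Theorem \ref{TKL} thus applies to every ergodic
measure on $\omega(V)$.
\end{proof}

Several questions remain open. We do not know whether the logarithm in \eqref{stab} is needed, or whether
non-abelian nilsystems really occur in Theorem \ref{Tnil}. Theorem \ref{Tconv} assumes more regularity
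than Theorem \ref{TKL} provides, so the two do not form an exact equivalence. Finally, Corollary
\ref{Chalf} does not say that \textit{every} element of $\omega(V)$ is almost periodic.

\subsection{Organization of this paper}
Sect.~2 collects facts about the unperturbed solutions. Sect.~3 studies the limiting model, and Sect.~4
shows that absolutely continuous spectrum passes to the limit. Theorems \ref{Tnil}, \ref{TKL}, and
\ref{Tconv} are proved in Sections 5, 6, and 7. The appendix proves a KAM lemma.

Several ingredients come from earlier work. Sparse impurities were used to destroy absolutely continuous
spectrum by Pearson \cite{Pe} and, on general backgrounds, in \cite[Corollary 1.5]{Rem}. There the
spacings tend to infinity, so every background is affected. Rescaling the energy by the inverse length
goes back to \cite{AK,ALS}, and semicontinuity of $|\Sigma_{ac}|$ was exploited in \cite{AD}. The oracle
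in Sect.~3 is the unit circle version of Remling's; compare \cite{BRZ}. Lemma \ref{Lborn} uses a dyadic
argument in the style of Rademacher-Menshov and of Christ-Kiselev \cite{CK}. The fourth moment count in
Sect.~6 is modeled on Zygmund's \cite{Zy}.

\section{Lyapunov exponents and solutions}
Fix an ergodic potential $\mu$, with Lyapunov exponent $\gamma$. We use Kotani's Theorem
\cite{Kot,SimK} in the following form. We have $\Sigma_{ac}=\{E\in\R:\gamma(E)=0\}$. For almost every $E$
in this set, the half line $m$ function satisfies $\Ima m_+(E)>0$ almost surely, and
$1/\Ima m_+(E)\in L_1(\mu)$.

Let $\gamma_{p,\lambda}$ be the $\mu$-average of the Lyapunov exponent of $V+\lambda\chi_{p\Z}$. The product
of $(\mu,S)$ with the rotation on $\Z/p\Z$ has finitely many ergodic components. For almost every $V$,
the $p$ points $(V,r)$ meet all of them. Kotani's Theorem, applied to each component, gives
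\[
\Sigma_{p,\lambda}=\{E\in\R:\gamma_{p,\lambda}(E)=0\}.
\]
We use this representative from now on.

The array changes the integrated density of states by at most $1/p$. So the Thouless formula shows that
$\gamma_{p,\lambda}\to\gamma$ in $L_{1,loc}(\R)$, and therefore
\begin{equation}
\label{out}
|\Sigma_{p,\lambda}\setminus\Sigma_{ac}|\to0\qquad(p\to\infty).
\end{equation}
The loss of spectrum near $E$ will be measured by
\[
\Lambda_{p,\lambda}(E)=\left|\{\tau\in[0,2\pi]:E+\tau/p\notin\Sigma_{p,\lambda}\}\right| .
\]
By Fubini's Theorem and the continuity of translations in $L_1$, every bounded Borel set $K$ satisfies
\begin{equation}
\label{micro}
\int_K\Lambda_{p,\lambda}(E)\,dE=2\pi|K\setminus\Sigma_{p,\lambda}|+o(1)\qquad(p\to\infty).
\end{equation}

We need a suitably normalized version of the solutions of Deift and Simon \cite{DeS}.

\begin{Lemma}
\label{Lpsi}
For almost every $E\in\Sigma_{ac}$ there is a number $\kappa\ge1/2$ with the following property. For
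almost every $V$, there is a solution $\psi$ at energy $E$, unique up to a factor of modulus one, with
\begin{equation}
\label{psi}
2\Ima\bigl(\psi(n+1)\overline{\psi(n)}\bigr)=1,\qquad
\frac1n\sum_{j=1}^n\psi(j)^2\to0,\qquad\frac1n\sum_{j=1}^n|\psi(j)|^2\to\kappa .
\end{equation}
Moreover, $\int|\psi(0)|^2\,d\mu=\kappa$.
\end{Lemma}
\begin{proof}
Let $\phi$ be a solution with $\phi(1)/\phi(0)=-\overline{m_+(E)}$, normalized by the first condition in
\eqref{psi}. Then $|\phi(0)|^2=1/(2\Ima m_+)$ is integrable. The pairs $(V,\phi)$ form a circle extension
of $(\mu,S)$. The ergodic theorem for this extension shows that $|\phi|^2$ and $\phi^2$ almost surely
have Ces\`aro limits. Hence $Q(f)=\lim n^{-1}\sum_{j=1}^n f(j)^2$ exists for all real solutions $f$.

The form $Q$ is positive definite. Indeed, if $f\ne0$, then the Wronskian of $f$ and $\phi$ is a non-zero
constant, and we can apply the Cauchy-Schwarz inequality to its Ces\`aro means.

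For $\psi=f_1+if_2$, the second condition in \eqref{psi} says that $f_1,f_2$ are $Q$-orthogonal and of
equal length. The first condition fixes this length and the orientation. This gives existence and
uniqueness, and it shows that $S\psi$ is the solution associated with $SV$. The ergodic averages of the
non-negative function $|\psi(0)|^2$ of $V$ have a finite limit. So this function is integrable, and the
limit is its integral. Finally, $|\psi(n)\psi(n+1)|\ge1/2$ implies that $\kappa\ge1/2$.
\end{proof}

Fix a Borel set of full measure in $\Sigma_{ac}$ on which the lemma holds, and call its elements
\textit{regular}. For regular $E$, let $\Omega$ be the space of pairs $x=(V,\psi)$, with $S$ acting on both
entries. Choose an ergodic measure $m$ on $\Omega$ that projects to $\mu$; almost every ergodic component
of the product of $\mu$ with Haar measure will do. The main object of our analysis is the function
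\[
y(x)=\psi(0)^2 .
\]
Note that $y(S^nx)=\psi(n)^2$. Also, $\log|y|\in L_1(m)$, because $y\in L_1(m)$ and $|y(x)y(Sx)|\ge1/4$.

The function $y$ determines the potential. The ratio $t(n)=\psi(n+1)/\psi(n)$ is the square root of
$y(S^{n+1}x)/y(S^nx)$ in the upper half plane, and
\begin{equation}
\label{recover}
V(n)=E-t(n)-\frac1{t(n-1)},\qquad \Ima t(n)=\frac1{2|y(S^nx)|} .
\end{equation}

Now consider a solution $f$ for the potential $V+\lambda\chi_{p\Z}$ at the energy $E+\zeta/p$, with
$\zeta\in\C$. Define $c(n)\in\C^2$ by
\[
f(j)=c_1(n)\psi(j)+c_2(n)\overline{\psi(j)}\qquad(j=n,n+1).
\]
Variation of constants gives $c(n)=\bigl(1+(\lambda\chi_{p\Z}(n)-\zeta/p)X(\psi(n)^2)\bigr)c(n-1)$, where
\[
X(y)=i\begin{pmatrix}|y|&\overline y\\-y&-|y|\end{pmatrix}\in\mathfrak{su}(1,1).
\]
We have $X(y)^2=0$ and $\|X(y)\|=2|y|$. The transfer matrix across the $j$th period is therefore
\begin{equation}
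\label{block}
T_j(x,\zeta)=\bigl(1+\lambda X(\psi(jp)^2)\bigr)\prod_{(j-1)p<n\le jp}
\Bigl(1-\frac\zeta pX(\psi(n)^2)\Bigr).
\end{equation}
The matrices that convert $f$ to $c$ have determinant of modulus one and integrable norm. Thus
\begin{equation}
\label{ellp}
\ell_p(\zeta):=p\,\gamma_{p,\lambda}(E+\zeta/p)=\lim_{n\to\infty}\frac1n\int\log\|T_n\cdots T_1\|\,dm
\le2\kappa(|\lambda|+|\zeta|).
\end{equation}

\begin{Lemma}
\label{Lprod}
Let $X_n$ be elements of a unital Banach algebra. Suppose that $X_n$ has a Ces\`aro limit $\overline X$ and
that $\|X_n\|$ has a finite Ces\`aro limit. Then, for fixed $j\ge1$ and locally uniformly in $\zeta$,
\[
\prod_{(j-1)p<n\le jp}(1-\zeta X_n/p)\to e^{-\zeta\overline X}\qquad(p\to\infty).
\]
\end{Lemma}
\begin{proof}
Split the range of $n$ into $k$ nearly equal intervals. On each of these, the sum of the $\|X_n\|/p$ is
$O(1/k)$ for large $p$. So the corresponding product is $1-\zeta\overline X/k+O(k^{-2})+o(1)$. Let first
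$p\to\infty$ and then $k\to\infty$.
\end{proof}

Put $D(\vartheta)=\operatorname{diag}(e^{-i\vartheta},e^{i\vartheta})$. By \eqref{psi} and Lemma \ref{Lprod}, we
have for almost every $x$ and fixed $j$ that
\begin{equation}
\label{Tlim}
T_j=\bigl(1+\lambda X(y(S^{jp}x))\bigr)\bigl(D(\kappa\zeta)+o(1)\bigr)\qquad(p\to\infty).
\end{equation}

\section{The limiting model}
Fix $\lambda\ne0$ and $\kappa\geq 1/2$. For a sequence $\mathbf y=(y_j)\in\C^\Z$, \eqref{Tlim} leads us to
consider
\[
M_n(\mathbf y,\zeta)=\prod_{j=1}^n\bigl(1+\lambda X(y_j)\bigr)D(\kappa\zeta).
\]
This is a Szeg\H{o} recursion after a change of gauge. Let
\begin{equation}
\label{alpha}
a_j=\frac{-i\lambda y_j}{1-i\lambda|y_j|},\qquad\beta_j=2\arctan(\lambda|y_j|),\qquad
\alpha_j=a_je^{i\varphi_{j-1}},
\end{equation}
where $\varphi_0=0$ and $\varphi_j-\varphi_{j-1}=\beta_j$ for $j\in\Z$. Then $|\alpha_j|<1$, and
\[
1+\lambda X(y_j)=\begin{pmatrix}1+i\lambda|y_j|&0\\0&1-i\lambda|y_j|\end{pmatrix}
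\begin{pmatrix}1&\overline{a_j}\\a_j&1\end{pmatrix}.
\]
So if $c(j)=M_jc(0)$ and $w=e^{2i\kappa\zeta}$, the ratios $F_j=e^{i\varphi_j}c_2(j)/c_1(j)$ obey
\begin{equation}
\label{schur}
F_j=\frac{\alpha_j+wF_{j-1}}{1+\overline{\alpha_j}wF_{j-1}} .
\end{equation}

By Schur's algorithm, there is a unique sequence $f_j^-$ of holomorphic self-maps of the disk $|w|<1$ that
solves \eqref{schur}. It depends on the $\alpha_k$ with $k\le j$. There is likewise a unique sequence
$f_j^+$, depending on the $\alpha_k$ with $k>j$, that solves
\[
f_{j-1}^+=w\,\frac{f_j^+-\overline{\alpha_j}}{1-\alpha_jf_j^+} .
\]
These functions depend continuously on $\mathbf y$, in the topology of locally uniform convergence.

For a measurable subset $A$ of the unit circle, let $\cR(A)$ be the set of $\mathbf y$ that are
\textit{reflectionless} on $A$, in the sense that $f_0^+=\overline{f_0^-}$ almost everywhere on $A$. On the
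circle, $\overline{f_j^+}$ solves \eqref{schur}, so this identity then holds for all $j$. Multiplying all
$\alpha_j$ by $e^{it}$ multiplies $f_j^\pm$ by $e^{\mp it}$. It follows that $\cR(A)$ is invariant under the
rotations $\mathbf y\mapsto e^{it}\mathbf y$ and under the shift.

An \textit{oracle} will be a polynomial $\Delta(y_0,\ldots,y_{L-1})$ in these variables and their conjugates,
with $L\ge1$ and coefficients in $\mathbb Q[i]$, that satisfies
$\Delta(e^{it}\mathbf y)=e^{it}\Delta(\mathbf y)$. There are countably many oracles.

\begin{Lemma}
\label{Lor}
Let $|A|>0$.\\
(a) If $\mathbf y\in\cR(A)$, then $\|f_j^-\|_2^2\le1-|A|^2$ and $|\lambda y_j|\le1/|A|$ for all $j$.\\
(b) For every $\epsilon>0$ there is an oracle with $|y_L-\Delta(y_0,\ldots,y_{L-1})|\le\epsilon$ on $\cR(A)$.
\end{Lemma}
\begin{proof}
(a) The function $(1+f_j^+f_j^-)/(1-f_j^+f_j^-)$ has positive real part and equals $1$ at $w=0$. Hence
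\[
\int_A\frac{1+|f_j^-|^2}{1-|f_j^-|^2}\le1 .
\]
The Cauchy-Schwarz inequality gives $\int_A(1-|f_j^-|^2)\ge|A|^2$, which implies the first bound. The second
one follows because $\alpha_j=f_j^-(0)$ and $1-|\alpha_j|^2=(1+\lambda^2|y_j|^2)^{-1}$.

(b) Locally uniform convergence of bounded holomorphic functions implies weak $L_2$ convergence of their
boundary values. So $\cR(A)$ is closed, and by (a) it is compact.

On $\cR(A)$, the past $(y_j)_{j\le0}$ determines $f_0^-$. It therefore determines $f_0^+$ on $A$, and hence
everywhere. Since $f_0^+(w)=-\overline{\alpha_1}w+O(w^2)$, it determines $y_1$. By compactness, $y_1$ is a
continuous function of the past. Approximate this function by a polynomial, using the Stone-Weierstrass
Theorem. Then average over the rotations, round the coefficients, and shift.
\end{proof}

If $A$ is nearly the whole circle, then the Fourier sums of the $\alpha_j$ have to be small.

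\begin{Lemma}
\label{Lborn}
Let $N=2^n$ and $s(w)=\sum_{j=1}^N\alpha_jw^{-j}$. If $\mathbf y\in\cR(A)$, then
\[
\|s\|_1\le\sqrt{8(1-|A|)}+6n\sum_{j=1}^N|\alpha_j|^2 .
\]
\end{Lemma}
\begin{proof}
Let $|w|=1$, and let $F_j$ solve \eqref{schur} with $F_0=0$. The recursion preserves the pseudohyperbolic
distance, so $|F_N|\le|f_N^-|+|f_0^-|$. Lemma \ref{Lor}(a) gives $\|F_N\|_2^2\le8(1-|A|)$. This is also
true, trivially, if $|A|=0$.

For a dyadic interval $I\subset\{1,\ldots,N\}$, write
\[
\Pi_I=\prod_{j\in I}\begin{pmatrix}1&\overline{\alpha_j}w^j\\\alpha_jw^{-j}&1\end{pmatrix}
=\begin{pmatrix}1&\overline{s_I}\\s_I&1\end{pmatrix}+R_I,\qquad s_I=\sum_{j\in I}\alpha_jw^{-j}.
\]
We omit the subscript for the full interval. By \eqref{schur}, $w^{-N}F_N=\Pi_{21}/\Pi_{11}$, and thus
$|s|\le|F_N|+2\|R\|$.

If $I',I''$ are the left and right halves of $I$, then $R_I=R_{I'}+R_{I''}+(\Pi_{I''}-1)(\Pi_{I'}-1)$. Put
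$r_k=\sum\|R_I\|$ and $q_k=\sum|s_I|^2$, with sums over the intervals of length $2^k$. We obtain
\[
r_0=0,\qquad r_{k+1}\le r_k+q_k+r_k^2 .
\]
Let $Q=\sum_{k<n}q_k$. Where $4nQ\le1$, induction gives $r_k\le2Q$ for all $k\le n$, and so
$|s|\le|F_N|+4Q$.

By Parseval's identity, $\int Q=n\|s\|_2^2$. The set where $4nQ>1$ thus has measure at most
$4n^2\|s\|_2^2$. By the Cauchy-Schwarz inequality, it contributes at most $2n\|s\|_2^2$ to $\|s\|_1$.
Adding the two contributions proves the lemma.
\end{proof}

Finally, let $\nu$ be a probability measure on $\C^\Z$ that is invariant under the shift and the rotations,
with $\log|y_0|\in L_1(\nu)$. Its Lyapunov exponent
\[
\ell_\nu(\zeta)=\lim_{n\to\infty}\frac1n\int\log\|M_n(\mathbf y,\zeta)\|\,d\nu
\]
is non-negative and subharmonic on $\C$, and $\ell_\nu(\overline\zeta)=\ell_\nu(\zeta)$.

\begin{Lemma}
\label{Lkot}
If $\ell_\nu=0$ on a Borel set $B\subset\R$, then $\nu(\cR(A))=1$ for $A=\{e^{2i\kappa\tau}:\tau\in B\}$.
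\end{Lemma}
\begin{proof}
We use Kotani's Theorem on the unit circle \cite{GT}, \cite[Sect.~10.11]{SimO}. It says that an ergodic
sequence $\alpha_j$, with $\log|\alpha_0|$ and $\log(1-|\alpha_0|)$ integrable, is almost surely reflectionless
on the subset of the circle where the Lyapunov exponent of the Szeg\H{o} recursion vanishes.

Our sequence $\alpha_j$ has the required integrability. It is also stationary. Indeed, $(\alpha_{j+1})$ is
the sequence that \eqref{alpha} assigns to $(e^{i\beta_1}y_{j+1})$. The latter has law $\nu$, because
$\beta_1$ is unchanged by rotations. For real $\tau$, the norm of $M_n$ is that of the normalized Szeg\H{o}
transfer matrix at $w=e^{2i\kappa\tau}$. By Fubini's Theorem, almost every ergodic component of the sequence
$\alpha_j$ therefore has zero exponent almost everywhere on $A$. Apply Kotani's Theorem to these components.
\end{proof}

\section{The limit of large periods}
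Fix a regular $E$ and $\lambda\ne0$. Let $\nu_p$ be the law of $(e^{it}y(S^{jp}x))_{j\in\Z}$, where $x$ has
law $m$ and $t$ is an independent uniform angle. These measures are invariant under the shift and the
rotations. Their one-dimensional marginals do not depend on $p$, so they form a tight family. Every
limit point satisfies the assumptions of Lemma \ref{Lkot}.

\begin{Proposition}
\label{Plim}
Suppose that $\nu_p\to\nu$ weakly and $\Lambda_{p,\lambda}(E)\to\Lambda$ along some sequence $p\to\infty$. Then
$\nu(\cR(A))=1$ for a set $A$ with $1-|A|\le\kappa\Lambda/\pi$. If $\Lambda<2\pi$, we also have $|A|>0$.
\end{Proposition}
\begin{proof}
All limits are taken along the given sequence. The main point is that
\begin{equation}
\label{lsc}
\liminf\ell_p(\zeta)\ge\ell_\nu(\zeta)\qquad(\zeta\notin\R).
\end{equation}
By symmetry, we may assume that $\Ima\zeta>0$, so $|w|<1$.

Let $q(c)=|c_1|^2-|c_2|^2$, and call a matrix $M$ \textit{expanding} if $q(Mc)\ge q(c)$ for all $c$. The
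factors of $M_n$ are expanding. So are the $T_j$: in the notation of Sect.~2, we have
$q(c(n))=2\Ima(f(n+1)\overline{f(n)})$, and this increases with $n$ at energies in the upper half plane. For
expanding $M$, put
\[
\sigma(M)=\inf_{q(c)>0}\frac{q(Mc)}{q(c)} .
\]
Then $1\le\sigma(M)\le\|M\|^2$ and $\sigma(M'M)\ge\sigma(M')\sigma(M)$. The sequence $T_j$ is stationary, so
\eqref{ellp} gives
\begin{equation}
\label{super}
2\ell_p(\zeta)\ge\frac1n\int\log\sigma(T_n\cdots T_1)\,dm\qquad(n\ge1).
\end{equation}

Next, we bound $\sigma(M_n)$ from below for $n\ge2$. With $D=D(\kappa\zeta)$, write $M_{n-1}=M'D$, so that
$M_n=(1+\lambda X(y_n))DM'D$. The matrix $M'$ maps the cone $\{q>0\}$ into itself. Thus
$|M'_{21}+M'_{22}h|<|M'_{11}+M'_{12}h|$ for all $|h|<1$, which forces $|M'_{12}|\le|M'_{11}|$ and
$\|M'\|\le4|M'_{11}|$.

Let $c=(1,h)^t$ with $|h|\le1$. Then $c'=M'Dc$ satisfies $|c_2'|\le|c_1'|$ and
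$|c'_1|\ge(1-|w|)|M'_{11}|$. Consequently,
\[
q(M_nc)=|w|^{-1}|c_1'|^2-|w|\,|c_2'|^2\ge(1-|w|)^3|M'_{11}|^2 .
\]
This has two consequences. First, $\sigma(M_n)\ge\delta\|M_{n-1}\|^2$, with $\delta>0$ depending only on
$|w|$. Second, $\sigma$ is continuous at $M_n$. Indeed, for $M$ near $M_n$, the number $1/\sigma(M)$ is the
maximum over $|h|\le1$ of the jointly continuous function $q(c)/q(Mc)$.

A rotation of $\mathbf y$ conjugates $M_n$ by a diagonal unitary matrix, so it does not change
$\sigma(M_n)$. By \eqref{Tlim} and tightness, $\log\sigma(T_n\cdots T_1)$ therefore converges in distribution
to $\log\sigma(M_n)$, taken under $\nu$. These variables are non-negative. Fatou's Lemma and \eqref{super}
give
\[
\liminf2\ell_p(\zeta)\ge\frac1n\Bigl(\log\delta+2\int\log\|M_{n-1}\|\,d\nu\Bigr),
\]
and \eqref{lsc} follows by letting $n\to\infty$.

The $\ell_p$ are subharmonic, non-negative, and locally uniformly bounded, by \eqref{ellp}. A subsequence
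converges in $L_{1,loc}(\C)$ to a subharmonic function $\ell$. By \eqref{lsc}, $\ell\ge\ell_\nu$ almost
everywhere in $\C$. Averaging over small disks shows that this holds everywhere.

The convergence also holds in $L_1[0,2\pi]$. To see this, use the Riesz decomposition on a large disk,
with a smooth cut-off. The Riesz measures converge weakly and the harmonic parts converge locally
uniformly. The potentials then converge in $L_1[0,2\pi]$, because $\zeta\mapsto\log|\cdot-\zeta|$ is a
continuous map from $\C$ to this space.

Now $\ell_p$ vanishes on a subset of $[0,2\pi]$ of measure $2\pi-\Lambda_{p,\lambda}(E)$. So $\ell$, and with it
$\ell_\nu$, vanishes on a set $B\subset[0,2\pi]$ with $|B|\ge2\pi-\Lambda$. Apply Lemma \ref{Lkot}. The bound
on $|A|$ holds because $\tau\mapsto e^{2i\kappa\tau}$ has period $\pi/\kappa\le2\pi$.
\end{proof}

\section{Proof of Theorem \ref{Tnil}}
We first state the results from ergodic theory that will be used here and in Sect.~6. An ergodic system
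$(\Omega,m,S)$ has an increasing sequence of factors $\cZ_1\subset\cZ_2\subset\cdots$, the Host-Kra factors.
Here $\cZ_1$ is the Kronecker factor, which is generated by the eigenfunctions. The factor $\cZ_k$ is an
inverse limit of $k$-step nilsystems \cite{HK}. See also the book \cite{HKb}.

\smallskip
\noindent(HK1) Let $f_0,\ldots,f_L$ be bounded, and suppose that $\E(f_j|\cZ_L)=0$ for some $j$. Then
\cite[Sect.~4]{BHK}
\[
\lim_{P\to\infty}\frac1P\sum_{p=1}^P\Bigl|\int\prod_{j=0}^Lf_j\circ S^{jp}\,dm\Bigr|=0 .
\]

\noindent(HK2) For $k\ge2$, $\cZ_k$ is an extension of $\cZ_{k-1}$ by a connected compact abelian group $U$
\cite[Sect.~9]{HK}. We write $f^g$ for the translate of $f\in L_\infty(\cZ_k)$ by $g\in U$.

\smallskip
\noindent(HK3) For $k\ge2$ and $f_j\in L_\infty(\cZ_k)$, the limit
\[
\lim_{P\to\infty}\frac1P\sum_{p=1}^P\int\prod_{j=0}^Nf_j\circ S^{jp}\,dm
\]
exists. For every $g\in U$, it is unchanged if each $f_j$ is translated by $g^{j(j-1)/2}$.

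\smallskip
The invariance in (HK3) is read off from the limit formula of Ziegler \cite{Zi}, \cite[Sect.~5]{BHK}. On a
nilsystem $G/\Gamma$, the limit is the Haar integral of
$\prod_jf_j(g_0g_1^{j}g_2^{\binom j2}\cdots\Gamma)$, where $g_0,g_1\in G$ and $g_i$ lies in the $i$th term $G_i$ of
the lower central series. The group $U$ acts through the central subgroup $G_k\subset G_2$, so $g$ can be
absorbed into $g_2$. The statement passes to inverse limits by approximation.

\begin{Proposition}
\label{Pnil}
Let $E$ be regular and $\lambda\ne0$. Suppose that, for some $\delta>0$, the set
$\cP_0=\{p:\Lambda_{p,\lambda}(E)\le2\pi-\delta\}$ has positive upper density. Then:\\
(a) $y$ is bounded;\\
(b) $y$ is measurable with respect to $\cZ_\infty=\bigvee\cZ_k$;\\
(c) if $y$ is $\cZ_1$-measurable, then it is almost everywhere equal to a continuous function on the
Kronecker group.
\end{Proposition}
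\begin{proof}
(a) By Proposition \ref{Plim}, every limit point $\nu$ of $(\nu_p)_{p\in\cP_0}$ is carried by some $\cR(A)$
with $|A|>0$. The law of $|y_0|$ under $\nu$ is the law of $|y|$ under $m$. Now use Lemma \ref{Lor}(a).

Before proving (b) and (c), we find a single oracle that serves many periods. By (a), all $\nu_p$ lie in
the compact space of probability measures on $\{\mathbf y:|y_j|\le\|y\|_\infty\}$. Let $\mathbb P$ be a
non-zero weak limit point of the measures
\[
\frac1P\sum_{p\in\cP_0,\ p\le P}\delta_{\nu_p}
\]
on this space. The support of $\mathbb P$ consists of limit points $\nu$ as in (a).

Fix $\epsilon>0$. For an oracle $\Delta$, define the continuous function
\[
\Phi_\Delta(\nu)=\int\bigl(|y_L-\Delta(y_0,\ldots,y_{L-1})|-\epsilon\bigr)_+\,d\nu .
\]
By Lemma \ref{Lor}(b), the countably many sets $\{\Phi_\Delta=0\}$ cover the support of $\mathbb P$. Fix a
$\Delta$ for which this set has $\mathbb P$-measure $c>0$. The sets $\{\Phi_\Delta<\eta\}$ are open, so
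\begin{equation}
\label{many}
\{p:\Phi_\Delta(\nu_p)<\eta\}\text{ has upper density at least $c$, for every }\eta>0 .
\end{equation}
The integrand of $\Phi_\Delta$ is invariant under rotations. We may therefore evaluate $\Phi_\Delta(\nu_p)$
with $y_j=y\circ S^{jp}$ and the measure $m$.

(b) Let $h=y-\E(y|\cZ_L)$. For every $p$,
\[
\|h\|_2^2=\int(y\overline h)\circ S^{Lp}\,dm\le\|h\|_\infty\bigl(\epsilon+\Phi_\Delta(\nu_p)\bigr)
+\Bigl|\int\overline h\circ S^{Lp}\;\Delta(y,\ldots,y\circ S^{(L-1)p})\,dm\Bigr| .
\]
By (HK1), the last term tends to zero along a set of density one. With \eqref{many}, this gives
$\|h\|_2^2\le2\epsilon\|y\|_\infty$. Since $\epsilon$ is arbitrary, $y\in L_2(\cZ_\infty)$.

(c) Realize $\cZ_1$ as an ergodic rotation by $\xi$ on a compact metrizable abelian group $G$, and view $y$ as
a function on $G$. Put
\[
y_t(g)=\Delta\bigl(y(g-Lt),\ldots,y(g-t)\bigr),\qquad
\Phi(t)=\int_G\bigl(|y(g)-y_t(g)|-\epsilon\bigr)_+\,dg .
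\]
The function $\Phi$ is continuous, and $\Phi(p\xi)=\Phi_\Delta(\nu_p)$. The points $p\xi$ are equidistributed,
so \eqref{many} shows that the closed sets $\{\Phi\le\eta\}$ have Haar measure at least $c$. The same is then
true of $G_0=\{\Phi=0\}$. By Fubini's Theorem, the function
\[
\widetilde y(g)=\frac1{|G_0|}\int_{G_0}y_t(g)\,dt
\]
satisfies $\|y-\widetilde y\|_\infty\le\epsilon$.

We claim that $\widetilde y$ is continuous. Since $\xi$ generates a dense subgroup, $jG$ has index at most
$j$. So the image of Haar measure under $t\mapsto jt$ has density at most $j$. As $\Delta$ is Lipschitz on
bounded sets,
\[
|\widetilde y(g+g')-\widetilde y(g)|\le C\sum_{j=1}^Lj\,\|y(\cdot+g')-y\|_1 ,
\]
which tends to zero as $g'\to0$. Thus $y$ is a limit in $L_\infty$ of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnil}]
Let $\Sigma'$ be the set of regular $E$ for which the Ces\`aro means of $2\pi-\Lambda_{p,\lambda}(E)$ do not tend
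to zero. Apply \eqref{micro} with $K=\Sigma_{ac}\setminus\Sigma'$. By dominated convergence, the Ces\`aro
means of $|K\cap\Sigma_{p,\lambda}|$ tend to zero. Together with \eqref{out}, this gives the first claim.

Every $E\in\Sigma'$ satisfies the hypothesis of Proposition \ref{Pnil}. Its part (a) says that $\psi$ and
$\overline\psi$ are bounded. Its part (b) and \eqref{recover} show that $V$ is $\cZ_\infty$-measurable, and
$\cZ_\infty$ is an inverse limit of ergodic nilsystems.
\end{proof}

\section{Proof of Theorem \ref{TKL}}
Let $K$ and $\cP$ be as in Definition \ref{Dst}. Choose $\delta>0$ and $P_i\to\infty$ such that
$\cP\cap[1,P_i]$ has at least $\delta P_i$ elements. Write $\langle\cdot\rangle_i$ for the average over $p$ in
this set, and put
\[
\overline\Lambda_\lambda(E)=\liminf_{i\to\infty}\,\langle\Lambda_{p,\lambda}(E)\rangle_i .
\]
We combine \eqref{stab} and \eqref{micro} and use Fatou's Lemma twice, in $i$ and along a sequence
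$\lambda\to0$. This shows that
\begin{equation}
\label{small}
\liminf_{\lambda\to0}\ (\log|\lambda|)^2\,\overline\Lambda_\lambda(E)=0
\end{equation}
for almost every $E\in K$. Fix a regular $E$ with this property. Then $\overline\Lambda_\lambda(E)<\pi$ for
some $\lambda\ne0$, so Proposition \ref{Pnil} applies. Hence $C:=\|y\|_\infty$ is finite and $y$ is
$\cZ_\infty$-measurable.

\begin{Proposition}
\label{Pkron}
The function $y$ is $\cZ_1$-measurable.
\end{Proposition}
\begin{proof}
For $N=2^n$, let $s=s(p,x,w)$ be the sum from Lemma \ref{Lborn}, formed with $y_j=y(S^{jp}x)$. Write $\E_i$
for the average over $p\in\cP\cap[1,P_i]$, over $x\in\Omega$, and over $w$ on the unit circle. Put
$\varepsilon=|\lambda|\sqrt N$. Since $|\alpha_j|\le C|\lambda|$, we have $\E_i|s|^2\le C^2\varepsilon^2$. We will
bound $\E_i|s|$ from both sides.

\textit{The upper bound.} For fixed $\lambda$ and $N$, the norm $\|s\|_1$ is a bounded, continuous, rotation
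invariant function of $\mathbf y$. Every sequence $p\to\infty$ has a subsequence to which Proposition
\ref{Plim} applies. So Lemma \ref{Lborn} yields
\[
\int\|s\|_1\,d\nu_p\le\bigl(8\kappa\Lambda_{p,\lambda}(E)/\pi\bigr)^{1/2}+6nC^2\varepsilon^2+o(1)\qquad(p\to\infty).
\]
We average over $p$ and use the concavity of the square root to obtain
\begin{equation}
\label{upper}
\liminf_{i\to\infty}\E_i|s|\le\bigl(8\kappa\overline\Lambda_\lambda(E)/\pi\bigr)^{1/2}+6nC^2\varepsilon^2 .
\end{equation}

\textit{The lower bound.} Suppose that $y$ is not $\cZ_1$-measurable. We claim that there is a $c_0>0$,
independent of $\lambda$ and $N$, such that
\begin{equation}
\label{lower}
\liminf_{i\to\infty}\E_i|s|\ge c_0\varepsilon\qquad\text{whenever }\varepsilon\le c_0 .
\end{equation}

There is a $k\ge2$ with $\E(y|\cZ_k)\ne\E(y|\cZ_{k-1})$. With $U$ as in (HK2), there is thus a character
$\chi\ne1$ of $U$ for which
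\[
z=\int_U\overline{\chi(g)}\,\E(y|\cZ_k)^g\,dg
\]
is not zero. This function satisfies $z^g=\chi(g)z$, $|z|\le C$, and $\int y\overline z\,dm=\|z\|_2^2$.

Let $\beta=2\arctan(\lambda|y|)$ and $\beta^*=\E(\beta|\cZ_1)$. The phases in \eqref{alpha} are
$\varphi_j=\sum_{l=1}^j\beta\circ S^{lp}$, and we define $\varphi_j^*$ in the same way from $\beta^*$. We will
test $s$ against
\[
r=\sum_{j=1}^Nz(S^{jp}x)\,e^{i\varphi^*_{j-1}}\,w^{-j} .
\]

The function $\beta-\beta^*$ has a continuous spectral measure. By Wiener's Lemma, its correlations at any
fixed non-zero multiple of $p$ tend to zero along a set of $p$ of density one. Hence, for $j\le N$,
\[
\limsup_{i\to\infty}\E_i|\varphi_j-\varphi_j^*|^2\le N\|\beta\|_2^2\le4C^2\varepsilon^2 .
\]
Integration in $w$ leaves only the diagonal terms of $s\overline r$. Since $|a_j+i\lambda y_j|\le C^2\lambda^2$,
we find that
\begin{equation}
\label{corr}
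\liminf_{i\to\infty}|\E_i(s\overline r)|\ge|\lambda|N\bigl(\|z\|_2^2-3C^3\varepsilon\bigr).
\end{equation}

Next, expand $|r|^4$. Integration in $w$ leaves the quadruples with $j_1+j_2=j_3+j_4$. Each of these terms
has the form $\prod_jf_j\circ S^{jp}$, with $f_j\in L_\infty(\cZ_k)$ independent of $p$. The function $\beta^*$
is invariant under $U$. So the translation from (HK3) multiplies the term by $\chi(g)^J$, where
\[
J=\tfrac12\bigl(j_1^2+j_2^2-j_3^2-j_4^2\bigr).
\]
Since $U$ is connected, $\chi^J\ne1$ if $J\ne0$. In that case the average of the term over $x$ and over
\textit{all} $p\le P$ tends to zero. If $J=0$, then $\{j_1,j_2\}=\{j_3,j_4\}$, and there are at most $2N^2$
such quadruples. As $|r|^4\ge0$, we conclude that
\begin{equation}
\label{four}
\limsup_{i\to\infty}\E_i|r|^4\le2C^4N^2/\delta .
\end{equation}
H\"older's inequality gives
\[
|\E_i(s\overline r)|^2\le\E_i|s|\,\bigl(\E_i|s|^2\bigr)^{1/2}\bigl(\E_i|r|^4\bigr)^{1/2},
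\]
and \eqref{lower} now follows from \eqref{corr} and \eqref{four}.

\textit{Comparison.} Let $c_1=c_0/(36C^2)$. For all small $\lambda$, we can choose $N=2^n$ so that
$c_1/2\le\varepsilon\,\bigl|\log|\lambda|\bigr|\le c_1$. Then $\varepsilon\le c_0$ and $n\le3\bigl|\log|\lambda|\bigr|$, so
$6nC^2\varepsilon^2\le c_0\varepsilon/2$. From \eqref{upper} and \eqref{lower} we obtain
\[
\frac{8\kappa}\pi\,\overline\Lambda_\lambda(E)\ge\frac{c_0^2c_1^2}{16(\log|\lambda|)^2}
\]
for all small $\lambda\ne0$. This contradicts \eqref{small}.
\end{proof}

We can now finish the proof of Theorem \ref{TKL}. By Propositions \ref{Pkron} and \ref{Pnil}(c), the
sequences $\psi(n)^2=y(S^nx)$ are almost surely almost periodic, and they lie in a single hull. We have
$1/(4C)\le|y|\le C$. By \eqref{recover}, $t(n)$ therefore stays in a compact subset of the upper half plane,
on which squaring is a homeomorphism onto its image. So $t$ is almost periodic, and so is $V$.

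If a sequence of shifts of $\psi^2$ converges uniformly, then the same shifts of $t$ converge uniformly.
The shifts of $\psi$ then converge uniformly after multiplication by signs that do not depend on $n$. It
follows that $\psi$ is almost periodic, and that the moduli of its Fourier-Bohr coefficients are almost
surely independent of $x$.

Pick $\rho$ such that $\widehat\psi(x)=\lim n^{-1}\sum_{j=1}^ne^{-ij\rho}\psi(j)$ is not zero. The quotient
$u=\psi(0)/\widehat\psi(x)$ does not depend on the phase of $\psi$, so it is a function of $V$. Since
$\widehat\psi(Sx)=e^{i\rho}\widehat\psi(x)$, we have $e^{in\rho}u(S^nV)=\psi(n)/\widehat\psi(x)$. This is the
required Bloch wave. \qed

\section{Proof of Theorem \ref{Tconv}}
For matrix functions $F_\tau(x)$ of $x\in\T^d$ and of $\tau$ in a subset of $[0,2\pi]$, let
\[
\|F\|_h=\sum_{l\in\Z^d}e^{h|l|}\,\|\widehat F(l)\|_{\rm Lip} ,
\]
where $\|\cdot\|_{\rm Lip}$ is the supremum plus the Lipschitz constant in $\tau$. This is a Banach algebra
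norm. The following lemma is a version of the theorem of Dinaburg and Sinai \cite{DS}. It is proved in the
appendix.

\begin{Lemma}
\label{Lkam}
Let $\xi$ be Diophantine with constants $b,c$. Let $1/2\le\kappa\le\kappa_0$ and $\vartheta_0\in\R$. Suppose that
$F$ is defined for $\tau\in[0,2\pi]$, takes values in $\mathfrak{su}(1,1)$, and satisfies
$\|F\|_h\le\epsilon\le\epsilon_*(b,c,d,h,\kappa_0)$. Then the cocycle $D(\kappa\tau+\vartheta_0)e^{F_\tau(x)}$ over
$x\mapsto x+\xi$ has bounded products, for all $\tau$ outside a set of measure at most $\epsilon^{1/10}$.
\end{Lemma}

We first choose the periods. Let $b_0,c_0$ be the Diophantine constants of $\theta$, and put $b=(d+2)b_0$.
For $l\ne0$, consider the integers $p\ge0$ with $\operatorname{dist}(p\,l\cdot\theta,\Z)<c|l|^{-b}$. They include
$p=0$, and the difference $q$ of any two of them satisfies $c_0(q|l|)^{-b_0}<2c|l|^{-b}$. So at most
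\[
P\,(2c/c_0)^{1/b_0}|l|^{-d-1}
\]
of them lie in $[1,P]$. Sum over $l$ and take $c$ small. We see that the set $\cP$ of those $p$ for which
$p\theta$ is Diophantine with constants $b,c$ has lower density at least $1/2$.

Now let $E\in\mathcal B$ and $\psi(n)=e^{in\rho}u(x+n\theta)$. The Wronskian of $\psi$ and $\overline\psi$ is
continuous in $x$ and invariant under the rotation, so it is constant. After rescaling $\psi$, and
conjugating it if necessary, we may assume the first condition in \eqref{psi}.

We may also assume that $2\rho\notin2\pi(\Z+\Z^d\cdot\theta)$. Indeed, $\rho$ agrees with the rotation number of
the solutions up to sign and up to this module, and the rotation number takes each value at most twice
on the spectrum. So only countably many energies are discarded. It then suffices to show that the set
$K$ of remaining energies with $\|u\|_h\le1/h$ is stable, for every $h>0$. This is a Borel set, because the
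norm condition is closed in $E$. Below, $C$ depends only on $h$.

Fix $E\in K$, and let $\kappa=\int|u|^2\,dx$. Regard $X(\psi(n)^2)$ as a function of $x$. Its norm does not
depend on $n$. By dominated convergence of the Fourier coefficients, its Ces\`aro means converge to
$\operatorname{diag}(i\kappa,-i\kappa)$ in $\|\cdot\|_h$. Lemma \ref{Lprod} and Cauchy's formula in $\tau$ show that
the product in \eqref{block} converges to $D(\kappa\tau)$ in $\|\cdot\|_h$. Therefore, for small $\lambda\neq 0$ and
all large $p$,
\[
T_1(x,\tau)=D(\kappa\tau)e^{F_\tau(x)},\qquad F_\tau(x)\in\mathfrak{su}(1,1),\qquad\|F\|_h\le C|\lambda| .
\]

Since $X(e^{2i\vartheta}y)=D(\vartheta)X(y)D(-\vartheta)$, we have
\[
T_{j+1}(x,\tau)=D(jp\rho)\,T_1(x+jp\theta,\tau)\,D(-jp\rho).
\]
Up to a unitary factor, $T_n\cdots T_1$ is thus the $n$th product of the cocycle $D(-p\rho)T_1$ over the
rotation by $p\theta$. Lemma \ref{Lkam} gives $\Lambda_{p,\lambda}(E)\le(C|\lambda|)^{1/10}$ for all large $p\in\cP$.
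By \eqref{micro} and Fatou's Lemma,
\[
2\pi\limsup_{p\to\infty,\ p\in\cP}|K\setminus\Sigma_{p,\lambda}|\le|K|\,(C|\lambda|)^{1/10} .
\]
So $K$ is stable. \qed

\appendix
\section{Proof of Lemma \ref{Lkam}}
Put $\epsilon_n=\epsilon^{(5/4)^n}$, $h_n=(1+2^{-n})h/2$, and $N_n=2|\log\epsilon_n|/(h_n-h_{n+1})$. Suppose that, for
$\tau$ in a set $I_n$, the cocycle has been conjugated to $D(\vartheta_n(\tau))e^{F_n}$. Suppose also that
$\|F_n\|_{h_n}\le\epsilon_n$ and that $\vartheta_n(\tau)-\kappa\tau$ has Lipschitz constant at most
$\sum_{k<n}\epsilon_k\le1/4$. This holds for $n=0$, with $I_0=[0,2\pi]$.

Let $I_{n+1}$ be the set of $\tau\in I_n$ with
\[
\bigl|e^{2\pi il\cdot\xi}-e^{2i\vartheta_n(\tau)}\bigr|\ge\epsilon_n^{1/8}\qquad(|l|\le N_n).
\]
The function $\vartheta_n$ is bi-Lipschitz, so $|I_n\setminus I_{n+1}|\le CN_n^d\epsilon_n^{1/8}$. If $\epsilon$ is
small, then also $|e^{2\pi il\cdot\xi}-1|\ge\epsilon_n^{1/8}$ for $0<|l|\le N_n$ and all $n$.

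Let $F_n'$ be the part of $F_n$ with frequencies $|l|\le N_n$, and let $F_n''$ be the diagonal part of
$\widehat{F_n}(0)$. Then $\|F_n-F_n'\|_{h_{n+1}}\le\epsilon_n^3$. On $I_{n+1}$, solve
\[
D(-\vartheta_n)Y(x+\xi)D(\vartheta_n)-Y(x)=F_n'(x)-F_n''
\]
by comparing Fourier coefficients, with the diagonal part of $\widehat Y(0)$ set to zero. The solution takes
values in $\mathfrak{su}(1,1)$. The divisors are the ones just estimated, and their reciprocals have Lipschitz
norm at most $C\epsilon_n^{-1/4}$. Thus $\|Y\|_{h_n}\le C\epsilon_n^{3/4}$. Expanding the exponentials, we obtain
\[
e^{-Y(x+\xi)}D(\vartheta_n)e^{F_n(x)}e^{Y(x)}=D(\vartheta_n)e^{F_n''}e^{F_{n+1}(x)},\qquad
\|F_{n+1}\|_{h_{n+1}}\le C\epsilon_n^{3/2}\le\epsilon_{n+1}.
\]
Here $D(\vartheta_n)e^{F_n''}=D(\vartheta_{n+1})$ with $\|\vartheta_{n+1}-\vartheta_n\|_{\rm Lip}\le\epsilon_n$. This completes
the induction step.

For $\tau\in\bigcap I_n$, the conjugacies converge uniformly. The cocycle is then conjugate to a constant
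unitary matrix, so its products are bounded. The excluded set has measure at most
$C\sum N_n^d\epsilon_n^{1/8}$, which is less than $\epsilon^{1/10}$ for small $\epsilon$. \qed

\end{document}
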